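\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\ct}{\partial\iota}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Isom}{Isom}

\title{Finite and infinite Cannon--Thurston fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67 (Primary), 20F06, 30F40 (Secondary)}
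\keywords{Hyperbolic group, relatively hyperbolic group, Cannon--Thurston map, small cancellation}

\begin{document}

\begin{abstract}
We construct a free subgroup of a hyperbolic group whose Cannon--Thurston map exists and collapses a Cantor set to a point. The ambient group is convex cocompact in a real hyperbolic space. This answers a question of Bhattacharyya, Halder, Lazarovich and Mj negatively. We also extend their uniform finiteness theorem to relatively hyperbolic groups, and show that every Cannon--Thurston map between hyperbolic groups is injective off a set of Hausdorff dimension zero.
\end{abstract}

\maketitle

\section{Introduction}

A closed hyperbolic 3-manifold that fibers over the circle gives rise to an equivariant sphere-filling curve, which visits each point a bounded number of times \cite{CT}. In general, if a hyperbolic group $H$ acts properly on a proper hyperbolic space $X$, a continuous extension $\ct:\pa H\to\pa X$ of an orbit map is called a \emph{Cannon--Thurston map}.

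Bhattacharyya, Halder, Lazarovich and Mj \cite[Theorem A]{BHLM} proved that Cannon--Thurston maps are uniformly finite-to-one for hyperbolic normal subgroups, for vertex spaces of trees of spaces with quasi-isometrically (qi) embedded edge spaces, and for fibers of metric graph bundles. They left the relatively hyperbolic version of their theorem open, and asked whether any structural hypothesis is needed at all.

\begin{question}[{\cite[Section 5]{BHLM}}]\label{qsn}
If $H$ acts on $X$ without parabolics and the Cannon--Thurston map exists, must it be finite-to-one?
\end{question}

We settle both problems. The answer to Question~\ref{qsn} is no, even when $X$ is a Cayley graph or a real hyperbolic space.

\begin{theoremA}\label{thm-A}
\leavevmode
\begin{enumerate}
\item There are a $C'(1/6)$ hyperbolic group $G$ and a finitely generated free subgroup $F<G$ such that the Cannon--Thurston map $\pa F\to\pa G$ exists and has a fiber containing a Cantor set.
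\item The group $G$ is convex cocompact in $\Isom(\HH^d)$ for some $d$. Hence $F$ is a discrete, purely loxodromic group whose Cannon--Thurston map $\pa F\to\pa\HH^d$ has an uncountable fiber.
\item Every non-elementary hyperbolic group embeds in a hyperbolic group in such a way that the Cannon--Thurston map exists and has a fiber containing a Cantor set.
\end{enumerate}
\end{theoremA}

The group $F$ is a vertex group in a splitting of $G$ as a finite graph of hyperbolic groups in which just one edge-to-vertex map fails to be a qi embedding (Remark~\ref{rmk-split}). So the qi embedded condition cannot be removed from the theorem of \cite{BHLM}. When it is kept, the theorem does extend to the relative setting. The terminology is explained in Section~\ref{sec-rh}.

\begin{theoremA}\label{thm-B}
Let $(H,\PP)$ and $(G,\QQ)$ be relatively hyperbolic, with $H<G$, and suppose that one of the following holds.
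\begin{enumerate}
\item $H$ is normal, and $G$ permutes the $H$-conjugacy classes of members of $\PP$.
\item $G$ is the fundamental group of a finite graph of relatively hyperbolic groups whose edge-to-vertex maps are qi embeddings of pairs, and $(H,\PP)$ is a vertex group.
\end{enumerate}
Assume that the peripheral subgroups of $H$ (in case (2), of all vertex groups) are parabolic in $G$, and that the Cannon--Thurston map $\ct:\pa(H,\PP)\to\pa(G,\QQ)$ exists. Then there is $N$ such that $|\ct^{-1}(\zeta)|\le N$ for every non-parabolic point $\zeta\in\pa(G,\QQ)$.
\end{theoremA}

Existence of $\ct$ is known under type-preserving hypotheses, by Pal \cite{Pal} in case (1) and Mj--Pal \cite{MP} in case (2). Theorem~\ref{thm-B} allows accidental parabolics. Parabolic points must be excluded, since they have infinite preimages for punctured surface bundles \cite{Bow07}. With empty peripheral structures we recover the normal subgroup and vertex group cases of \cite{BHLM}; for spaces see Remark~\ref{rmk-spaces}.

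The last theorem makes no assumption on how $H$ sits in the ambient space.

\begin{theoremA}\label{thm-C}
Let a hyperbolic group $H$ act properly on a proper hyperbolic space $X$, with orbits of at most exponential growth. If the Cannon--Thurston map exists, then the union of its fibers with more than one point has Hausdorff dimension zero in any visual metric on $\pa H$. In particular every fiber is totally disconnected.
\end{theoremA}

The growth hypothesis holds automatically for Cayley graphs and for $\HH^d$. Thus Theorems~\ref{thm-A} and \ref{thm-C} are topologically sharp: a compact metrizable space embeds in a fiber of some Cannon--Thurston map between hyperbolic groups if and only if it is totally disconnected.

\bigskip

\noindent{\bf Sketch of the main idea:}
In our group, letters $s_j$ conjugate $F=\langle a_i\rangle$ into itself by positive endomorphisms, and a letter $t$ conjugates $F$ into $\langle s_j\rangle$. Conjugation by $t$ turns a positive ray $\omega\in\pa F$ into an infinite word in the $s_j$, that is, into an infinite composition of endomorphisms. Applying this composition to $a_i$ gives a new positive ray $R_i(\omega)$, and
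\[
\ct(R_i(\omega))=t\cdot\ct(\omega)\qquad\text{for every }i.
\]
The maps $R_1,R_2$ are injective contractions with disjoint images. Their attractor is a Cantor set, and the identity forces $\ct$ to collapse it.

The real work is to prove that $\ct$ exists. We enlarge a segment of $F$ to a convex subgraph of the Cayley graph of $G$ by repeatedly attaching relator cells. The cosets that this process can reach are ranked by a well-ordered set. Transfinite induction on the rank shows that the subgraph goes to infinity when the segment does.

\bigskip

\noindent{\bf A historical note:}
Finiteness for free normal subgroups was obtained, in various generalities, in \cite{KL,DKT,Ghosh} before \cite{BHLM}. Groups of the kind we use were introduced by Mitra \cite{Mitra} to obtain distortion beyond all iterated exponentials, and he noted that his examples were not known to have Cannon--Thurston maps. Our presentation follows the scheme of Barnard--Brady--Dani \cite{BBD}, with a particular choice of words.

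Cannon--Thurston maps need not exist, as Baker--Riley \cite{BR} showed. Matsuda--Oguni \cite{MO} transferred this to all non-elementary hyperbolic groups, and Dular \cite{Dular} and Ray \cite{Ray} gave examples in real hyperbolic spaces. Theorem~\ref{thm-A}(3) follows the strategy of \cite{MO}, and the octagonal subdivision used for Theorem~\ref{thm-A}(2) is taken from \cite{Ray}.

Theorem~\ref{thm-B} combines Mitra's ladders \cite{Mitra} with a count like that of \cite{BHLM} and a Floyd-type estimate in the spirit of \cite{Ger}. Theorem~\ref{thm-C} was known for mapping tori of atoroidal fully irreducible automorphisms, by I.~Kapovich \cite{Kap}. The sublinear estimate in its proof has a counterpart for geodesic currents in work of Minsky--Wang \cite{MW}.

\bigskip

\noindent{\bf Organization of the paper:}
Section~\ref{sec-prel} fixes notation and recalls standard facts. Theorem~\ref{thm-A}(1) is proved in Section~\ref{sec-example} and Theorem~\ref{thm-B} in Section~\ref{sec-finite}; these two sections are independent. Section~\ref{sec-app} contains the rest of Theorem~\ref{thm-A} and the proof of Theorem~\ref{thm-C}.

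\section{Preliminaries}\label{sec-prel}

\subsection{Hyperbolic spaces and projections}

Hyperbolic spaces are geodesic; see \cite[III.H]{BH} for background. For a locally finite hyperbolic graph $Z$, let $\bar Z$ be the union of its vertex set and its boundary. Distinct points of $\bar Z$, one of which is ideal, are at distance $\infty$. We write $\pr_\lambda$ for a nearest-point projection to the vertices of a geodesic $\lambda$. It is coarsely Lipschitz.

Let $f:Z\to Z'$ be an $L$-qi embedding of locally finite $\delta$-hyperbolic graphs, extended to $\bar Z\to\bar Z'$. Define $q_f:\bar Z'\to\bar Z$ as follows. For a vertex $x$, choose $q_f(x)$ so that $f(q_f(x))$ is a point of $f(Z)$ nearest to $x$. On $f(\pa Z)$ put $q_f=f^{-1}$. At any other ideal point $x$, let $q_f(x)$ be a value taken infinitely often along a ray to $x$. The next lemma is standard; compare \cite[Section 3]{Mitra}.

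\begin{lemma}\label{lem-proj}
There are $D_0>L^2$ and $D$, depending only on $\delta,L$, with the following properties. Let $\lambda$ be a geodesic joining distinct points $x,x'\in\bar Z'$.
\begin{enumerate}
\item If $x=f(y)$ and $x'=f(y')$, then $d(\pr_\lambda f(w),f(\pr_{[y,y']}w))\le D$ for all vertices $w\in Z$.
\item The same inequality holds for $y=q_f(x)$, $y'=q_f(x')$, if $d(y,y')\ge D_0$.
\item If $d(q_f(x),q_f(x'))<D_0$, then $\pr_\lambda f(Z)$ has diameter at most $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
The projection of $w$ to $[y,y']$ is coarsely the center of the triangle $wyy'$, so (1) follows from stability of quasigeodesics. The set $f(Z)$ is uniformly quasiconvex. Hence in (2), $\lambda$ is uniformly Hausdorff close to $[x,fy]\cup[fy,fy']\cup[fy',x']$, and a geodesic from $f(Z)$ to the first or last piece passes near $fy$ or $fy'$ respectively. This reduces (2) to (1). Finally, if $\pr_\lambda f(Z)$ is large, then a long subsegment of $\lambda$ lies near $f(Z)$, and so $x,x'$ have distant projections to $f(Z)$. This gives (3).
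\end{proof}

\subsection{Cannon--Thurston maps}

We say that a sequence of subsets of a metric space \emph{escapes} if each bounded set meets only finitely many of them. We use Mitra's criterion in the following form.

\begin{lemma}[{\cite[Lemma 2.1]{Mitra}}]\label{lem-mitra}
An inclusion $H<G$ of hyperbolic groups admits a Cannon--Thurston map if and only if, for every escaping sequence of geodesic segments of $H$, the geodesics of $G$ with the same endpoints also escape.
\end{lemma}

\subsection{Relatively hyperbolic groups}\label{sec-rh}

In a relatively hyperbolic pair $(G,\QQ)$, the group $G$ has a finite generating set $\Sigma$, and $\QQ$ is a finite, possibly empty, family of infinite finitely generated subgroups. The \emph{cusped graph} \cite{GM} is the Cayley graph with a combinatorial horoball attached to each coset $gQ$, $Q\in\QQ$. Its vertices are the elements of $G$, called \emph{shallow}, and the triples $(g,Q,n)$ with $n\ge1$, called \emph{deep}. It is locally finite and hyperbolic, and its boundary is the Bowditch boundary $\pa(G,\QQ)$. A Cannon--Thurston map of pairs is a continuous extension of an inclusion $H\to G$ to these boundaries.

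Let $\theta:(K,\mathcal D)\to(H,\PP)$ be a monomorphism such that for each $D\in\mathcal D$ there are $c\in H$ and $P\in\PP$ with $\theta(D)<cPc^{-1}$. Then
\[
g\mapsto\theta(g),\qquad (g,D,n)\mapsto(\theta(g)c,P,n)
\]
is a coarsely Lipschitz equivariant map of cusped graphs \cite[Section 3]{AGM}. If it is a qi embedding, we call $\theta$ a \emph{qi embedding of pairs}. An automorphism that permutes the peripheral conjugacy classes induces a quasi-isometry, as one sees by applying the construction to its inverse.

Let $\hat\Gamma$ be the Cayley graph of $G$ with respect to $\Sigma\cup\bigcup\QQ$. It is hyperbolic. We need two further facts.
\begin{enumerate}
\item[(F1)] There is $\nu>0$ such that, in any geodesic triangle of $\hat\Gamma$, each vertex of one side is within $d_\Sigma$-distance $\nu$ of a vertex of another side \cite[Theorem 3.26]{Osin}.
\item[(F2)] The non-parabolic points of $\pa(G,\QQ)$ are identified with the points of $\pa\hat\Gamma$. A sequence in $G$ converging to such a point in the cusped graph also converges to it in $\hat\Gamma$ \cite[Sections 8, 9]{Bow}.
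\end{enumerate}

\section{An infinite Cannon--Thurston fiber}\label{sec-example}

\subsection{The group}

For an alphabet $x=(x_i)_{i\in\Z/n}$ and an integer $1\le j<n/28$, put
\[
\mathbf w_{ij}(x)=x_i\prod_{d=14j-13}^{14j}(x_{i+d}\,x_i).
\]
This is a positive word of length $29$ that begins and ends with $x_i$. No two-letter word occurs twice in the family $\{\mathbf w_{ij}(x)\}$. Indeed, the indices of two consecutive letters differ by $\pm d$ with $0<d<n/2$. This difference determines $j$ and the position, and then $i$ is determined too.

Let $k=813$ and $m=29k$, so that $29<k/28$ and $k<m/28$. Take alphabets $a=(a_1,\dots,a_m)$ and $s=(s_1,\dots,s_k)$. Put $w_{ij}=\mathbf w_{ij}(a)$ for $i\le m$, $j\le k$. Let $v_1,\dots,v_m$ be the words $\mathbf w_{jl}(s)$ with $j\le k$, $l\le29$, in any order. Define
\begin{equation}\label{eq-G}
G=\big\langle a_1,\dots,a_m,s_1,\dots,s_k,t\ \big|\ s_ja_is_j^{-1}=w_{ij},\ \ ta_it^{-1}=v_i\big\rangle .
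\end{equation}

Let $F$ and $S$ be the free groups on $a$ and $s$. Define $\phi_j:F\to F$ by $\phi_j(a_i)=w_{ij}$, and $\psi:F\to S$ by $\psi(a_i)=v_i$. When $\phi_j$ is applied to a reduced word there is no cancellation. When $\psi$ is applied, at most one pair of letters cancels at each junction. So these maps are injective. Let $V$ be the multiple HNN extension of $F$ along the $\phi_j$, with stable letters $s_j$. Killing $F$ gives a retraction $\rho:V\to S$. The group $G$ is the HNN extension of $V$ along $\psi$. In particular $F$ and $S$ embed in $G$, and $G$ is torsion-free.

Let $X$ be the Cayley graph of \eqref{eq-G}, and let $T,T_S\subset X$ be the Cayley trees of $F,S$. We call their translates \emph{$a$-sheets} and \emph{$s$-sheets}. Each relation has the form $xa_ix^{-1}=w$, with $x\in\{s_1,\dots,s_k,t\}$. The corresponding $32$-cycles in $X$ are called \emph{cells}. A cell consists of a \emph{base} labelled $w$, which lies in a sheet, two \emph{sides} labelled $x$, and a \emph{top} labelled $a_i$. Two cells whose bases share two consecutive edges are equal.

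\begin{lemma}\label{lem-sc}
The presentation \eqref{eq-G} satisfies $C'(1/15)$. Hence $G$ is hyperbolic.
\end{lemma}

\begin{proof}
A three-letter subword of a cyclic relator, or of its inverse, contains two consecutive letters of the base or one of the words $xa_i^{\pm1}$, $a_i^{\pm1}x^{-1}$. Each such two-letter word occurs in only one place. So pieces have length at most $2<32/15$.
\end{proof}

\begin{remark}\label{rmk-split}
The group $V$ is hyperbolic for the same reason. Subdividing the HNN splitting of $G$ gives a graph of groups with vertex groups $V,F$ and two edge groups isomorphic to $F$. Two of the four edge-to-vertex maps are isomorphisms. A third is $\psi:F\to V$, a qi embedding because $S$ is a retract. Only the inclusion $F\to V$ is distorted.
\end{remark}

\subsection{Ranks of sheets}

Let $S^+$ be the monoid of positive words in $s$, including the empty word, and let
\[
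M=\bigcup_{p\ge0}(Vt)^pFS^+\subset G.
\]
Write $g\in M$ as $x_0t\cdots x_{p-1}t\,hu$, with $x_i\in V$, $h\in F$ and $u\in S^+$. The number $p$ is the exponent sum of $t$. By Britton's lemma, $g$ determines $hu$ up to left multiplication by $F$. So it determines $u=\rho(hu)$, which we call the \emph{tail} of $g$. Since $uF\subset Fu$, right multiplication by $F$ preserves $M$, the number $p$ and the tail.

A sheet is \emph{ranked} if it meets $M$. A ranked $a$-sheet has all its vertices in $M$, and we define its \emph{rank} to be $(p,|u|)$. A ranked $s$-sheet has rank $(p,\infty)$. Ranks are well-ordered lexicographically, and $T$ is the only sheet of the least rank $(0,0)$. The following properties are immediate from the definitions.
\begin{enumerate}
\item[(R1)] Suppose the base of a cell lies in a ranked sheet. Then its top lies in a ranked sheet of greater rank, and so do its sides if they are labelled $s_j$. The tail of the sheet containing the top ends in $s_j$ if the sides are labelled $s_j$, and is empty if they are labelled $t$.
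\item[(R2)] A ranked $s$-sheet has the form $gT_S$, where $g\in M$ has empty tail. It meets $M$ exactly in $gS^+$.
\end{enumerate}

\subsection{Existence of the Cannon--Thurston map}

Let $U\subset T$ be a segment with at least one edge. By recursion on rank we define a possibly empty subtree $U_C$ of each ranked sheet $C$, together with a set of \emph{active} cells.
\begin{itemize}
\item $U_T=U$.
\item A cell is active if its base lies in a ranked sheet $C$ and shares an edge with $U_C$.
\item For $C\ne T$, the subtree $U_C$ is the convex hull in $C$ of those edges of $C$ that are tops or sides of active cells.
\end{itemize}
The recursion is legitimate by (R1). Let $Z(U)\subset X$ be the union of all the subtrees $U_C$ and all the active cells. It is connected, by induction on rank.

\begin{lemma}\label{lem-convex}
Every geodesic of $X$ with endpoints in $Z(U)$ lies in $Z(U)$.
\end{lemma}

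\begin{proof}
Write $Z=Z(U)$. We first claim that a cell $c$ is active if three consecutive edges of its base lie in $Z$. These edges form a segment $\beta$ in a sheet $C$. The sheet is ranked, and each edge of $Z\cap C$ lies in $U_C$ or in the base of an active cell. In particular $U_C\neq\emptyset$. If $\beta$ has an edge in $U_C$ we are done. Otherwise $\beta$ contains a segment $[x,y]$ of length two that leads away from $U_C$. Its last edge lies in the base of an active cell $c'$. That base is a geodesic of the tree $C$ which meets $U_C$ and contains $y$, so it contains $[x,y]$. Hence $c=c'$, which proves the claim.

If the lemma fails, there is a nontrivial geodesic $\gamma$ with endpoints in $Z$ and no edge in $Z$. Let $\sigma$ be a shortest path in $Z$ with the same endpoints. The loop $\sigma\gamma^{-1}$ reads a nonempty freely reduced word. By Greendlinger's lemma \cite[Theorem V.4.4]{LS} and Lemma~\ref{lem-sc}, it has a subpath $\tau$ that runs along a cell $c$ for more than $(1-3/15)\cdot32$ edges, so for at least $26$ edges. At most $16$ of them belong to the geodesic $\gamma$. Thus at least $10$ consecutive edges of $c$ belong to $\sigma$. At least $7$ of these lie in the base, where they form at most two segments. By the claim, $c\subset Z$. Therefore $\tau$ is a subpath of $\sigma$, and replacing it by the rest of $c$ shortens $\sigma$ inside $Z$. This is a contradiction.
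\end{proof}

\begin{lemma}\label{lem-escape}
If a sequence of segments $U^n\subset T$ escapes, then so does $Z(U^n)$.
\end{lemma}

\begin{proof}
We show by induction on rank that $U^n_C$ escapes for each ranked sheet $C$. This suffices: it implies that each cell is active for only finitely many $n$, and each vertex lies in two sheets and finitely many cells. The case $C=T$ is the hypothesis.

\smallskip
\noindent\emph{Case 1: $C\neq T$ is an $a$-sheet.} We may assume that some $U_C^n$ is nonempty. By (R1), all active cells with top in $C$ have the same side label $x$, determined by $C$. Write $C=gxT$, and let $\theta$ be $\phi_j$ if $x=s_j$ and $\psi$ if $x=t$. The side ending at $gxh$, $h\in F$, starts at $g\theta(h)$. So the bases of all these cells lie in one sheet $C'$ through $g$, and $C'$ has smaller rank than $C$.

A vertex $gxh$ of $U^n_C$ lies between two vertices $gxh_1,gxh_2$ of tops of active cells. The points $g\theta(h_1),g\theta(h_2)$ are within distance $29$ of $U^n_{C'}$ in $C'$. By the bound on cancellation, $g\theta(h)$ is within distance $1$ of the segment joining them. So $g\theta(h)$ is within distance $30$ of the subtree $U^n_{C'}$. By induction this happens for only finitely many $n$.

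We record a consequence of this description. Let $T_j\subset T$ be the convex hull of $\phi_j(F)$. The active cells with top in $gs_jT$ have their bases in $gT_j$, so for $g\in M$,
\begin{equation}\label{eq-down}
U^n_{gs_jT}\ne\emptyset\quad\Longrightarrow\quad U^n_{gT}\cap gT_j\neq\emptyset .
\end{equation}
A segment of length two in $T_j$ starting at $1$ reads the first two letters of some $w_{ij}^{\pm1}$. Hence, for $j\ne j'$, the intersection $T_j\cap T_{j'}$ lies in the unit ball about $1$.

\smallskip
\noindent\emph{Case 2: $C$ is an $s$-sheet.} Write $C=gT_S$ as in (R2). A side of an active cell that lies in $C$ has the form $[gu',gu's_l]$ with $u'\in S^+$, and the top of that cell lies in $gu's_lT$. Applying \eqref{eq-down} repeatedly, we get
\begin{equation}\label{eq-prefix}
U^n_{gu''T}\neq\emptyset\quad\text{for every prefix $u''$ of $u's_l$.}
\end{equation}
Also, $U_C^n$ lies in the tree spanned by $gS^+$, which we root at $g$.

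Suppose some vertex lies in infinitely many $U_C^n$. It has only finitely many ancestors. So, after passing to a subsequence, the vertex of $U^n_C$ nearest the root is a fixed vertex $gu$. By induction, for large $n$ the vertex $gu$ does not lie on a side in $C$ of an active cell. As $U^n_C$ is the convex hull of such sides, they must occur beyond $gus_j$ and beyond $gus_{j'}$, for some $j\ne j'$. By \eqref{eq-prefix} and \eqref{eq-down}, the subtree $U^n_{guT}$ meets both $guT_j$ and $guT_{j'}$. These two subtrees meet each other at $gu$. Three pairwise intersecting subtrees of a tree have a common point, so $U^n_{guT}$ comes within distance $1$ of $gu$ for all large $n$. This contradicts the induction hypothesis, because $guT$ has smaller rank than $C$.
\end{proof}

Lemmas~\ref{lem-mitra}, \ref{lem-convex} and \ref{lem-escape} give the following.

\begin{prop}\label{prop-exists}
The inclusion $F<G$ admits a Cannon--Thurston map $\ct$. \qed
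\end{prop}

\subsection{The fiber}

Let $\Omega\subset\pa F$ be the compact set of infinite positive words. For $\omega\in\Omega$ write $\psi(\omega)=s_{j_1}s_{j_2}\cdots$, and put
\[
R_i(\omega)=\lim_{n\to\infty}\phi_{j_1}\circ\dots\circ\phi_{j_n}(a_i)\in\Omega .
\]
The limit exists because each $w_{ij}$ begins with $a_i$, so that each term is a proper prefix of the next. The word $R_i(\omega)$ begins with $a_i$, and its first $n+1$ letters depend only on the first $n$ letters of $\omega$.

The map $R_i$ is injective. Indeed, $R_i(\omega)$ begins with $w_{ij_1}$, which determines $j_1$. Since $\phi_{j_1}$ is injective on infinite positive words, we can remove it and recover $j_2,j_3,\dots$ in turn. Finally $\psi(\omega)$ determines $\omega$, as the $v_i$ are distinct words of equal length.

\begin{lemma}\label{lem-identity}
For all $i$ and all $\omega\in\Omega$ we have $\ct(R_i(\omega))=t\cdot\ct(\omega)$.
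\end{lemma}

\begin{proof}
Let $\omega_n$ be the prefix of $\omega$ of length $n$, and let $u_n=\psi(\omega_n)=t\omega_nt^{-1}$. Then $u_n\to t\cdot\ct(\omega)$ in $X\cup\pa G$. The elements $h_n=u_na_iu_n^{-1}$ lie in $F$, and are longer and longer prefixes of $R_i(\omega)$.

The cosets $\ell_n=u_n\langle a_i\rangle$ are uniform quasigeodesics in $X$, and $h_n$ moves each point of $\ell_n$ by distance $1$. Thus $d_X(1,h_n)\le2d_X(1,\ell_n)+1$. The $h_n$ are distinct, so $\ell_n$ escapes. It follows that the forward endpoint of $\ell_n$ has the same limit as $u_n\in\ell_n$. This endpoint is the attracting fixed point of $h_n$ in $\pa G$, which is $\ct(h_nh_nh_n\cdots)$. The periodic words $h_nh_nh_n\cdots$ converge to $R_i(\omega)$ in $\pa F$, and the lemma follows from continuity of $\ct$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-A}(1)]
Fix $\omega\in\Omega$ and define $c:\{1,2\}^{\N}\to\Omega$ by
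\[
c(i_1i_2\cdots)=\lim_{n\to\infty}R_{i_1}\circ\dots\circ R_{i_n}(\omega).
\]
The first $n$ letters of any word in $R_{i_1}\circ\dots\circ R_{i_n}(\Omega)$ depend only on $i_1,\dots,i_n$. So the limit exists and $c$ is continuous. We have $c(i_1i_2\cdots)=R_{i_1}(c(i_2i_3\cdots))$, and $R_1,R_2$ are injective with disjoint images. Hence $c$ is injective, and its image is a Cantor set. By Proposition~\ref{prop-exists} and Lemma~\ref{lem-identity},
\[
\ct(c(i_1i_2\cdots))=\lim_{n\to\infty}t^n\cdot\ct(\omega).
\]
The right side does not depend on the sequence $i_1i_2\cdots$.
\end{proof}

\section{Finite fibers for relatively hyperbolic groups}\label{sec-finite}

\subsection{Ladders}

We treat trees of spaces and bundles together. The total space is not assumed to be hyperbolic.

\begin{defn}
A \emph{system} over a connected graph $B$ consists of locally finite $\delta$-hyperbolic graphs $W_b$ and $W_e$, one for each vertex $b$ and edge $e$ of $B$, and $L$-qi embeddings $f_{e,b}:W_e\to W_b$ for each endpoint $b$ of $e$. Its \emph{total space} $W$ is $\bigsqcup_b W_b$ with an edge added from $f_{e,b}(x)$ to $f_{e,b'}(x)$, for each $e=[b,b']$ and each vertex $x\in W_e$. The system is \emph{admissible} if either
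\begin{enumerate}
\item all $f_{e,b}$ are $L$-quasi-isometries, and the induced boundary homeomorphisms compose to the identity around every loop of $B$; or
\item $B$ is a tree.
\end{enumerate}
\end{defn}

Fix an admissible system and a vertex space $Y=W_{b_0}$. We define maps $p_b:\pa Y\to\bar W_b$. In case (1), $p_b$ is the canonical identification of boundaries. In case (2), $p_{b_0}$ is the identity, and for an edge $e=[b,b']$ directed away from $b_0$ we set
\[
p_e=q_{f_{e,b}}\circ p_b,\qquad p_{b'}=f_{e,b'}\circ p_e .
\]
Let $\xi\ne\xi'$ be points of $\pa Y$. In case (1) let $B'=B$. In case (2) let $B'$ be the largest subtree containing $b_0$ all of whose edges satisfy $d(p_e\xi,p_e\xi')\ge D_0$, with $D_0$ from Lemma~\ref{lem-proj}. For each vertex $b\in B'$ the points $p_b\xi,p_b\xi'$ are distinct. Join them by a geodesic $\lambda_b\subset W_b$, and define the \emph{ladder}
\[
\LL(\xi,\xi')=\bigcup_{b\in B'}\lambda_b .
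\]

\begin{lemma}\label{lem-ladder}
There is $K=K(\delta,L)$ such that any two vertices of $\LL(\xi,\xi')$ are joined by a $K$-quasigeodesic edge path of $W$ lying in the $K$-neighborhood of $\LL(\xi,\xi')$.
\end{lemma}

\begin{proof}
We use Mitra's retraction $r$ onto the ladder. On $W_b$, $b\in B'$, let $r=\pr_{\lambda_b}$. If an edge $e=[b,b']$ leaves $B'$, let $r$ be constant on all vertex spaces beyond $e$, with value in $\pr_{\lambda_b}f_{e,b}(W_e)$.

Then $r$ sends adjacent vertices to vertices at distance at most some $K_0(\delta,L)$. Within a vertex space this is clear. Over an edge leaving $B'$ it is Lemma~\ref{lem-proj}(3). Over an edge $e=[b,b']$ of $B'$, let $\lambda_e$ be the corresponding geodesic of $W_e$. By Lemma~\ref{lem-proj}(1) and (2), the points $r(f_{e,b}x)$ and $r(f_{e,b'}x)$ are close to the two images of $\pr_{\lambda_e}x$, and these images are adjacent.

Hence the subgraph spanned by the $K_0$-neighborhood of the ladder is connected and uniformly qi embedded in $W$. A geodesic of this subgraph is the required path.
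\end{proof}

\begin{lemma}\label{lem-count}
There is an integer $\ell=\ell(\delta)$ with the following property. Let $A\subset\pa Y$, and suppose that $\LL(\xi,\xi')$ has a vertex in the ball $B_W(z,R)$ for all distinct $\xi,\xi'\in A$. If $B_W(z,R+\ell)$ has $\beta$ vertices, then $|A|\le\beta^\beta$.
\end{lemma}

\begin{proof}
Two geodesics in $W_b$ from a vertex to the same point of $\bar W_b$ synchronously fellow travel, with a constant $c=c(\delta)$. Take $\ell>c$. For $\xi\in A$ and a vertex $y\in B_W(z,R)\cap W_b$, follow a geodesic of $W_b$ from $y$ towards $p_b\xi$ for $\ell$ steps, or until it ends. Call the resulting vertex $\tau_\xi(y)$.

Let $\xi\neq\xi'$, and choose $y\in B_W(z,R)$ on a geodesic $\lambda_b$ of $\LL(\xi,\xi')$. Suppose $\tau_\xi(y)=\tau_{\xi'}(y)$. If this vertex is at distance less than $\ell$ from $y$ in $W_b$, then $p_b\xi=p_b\xi'$, which is false. Otherwise it is within $c$ of both points of $\lambda_b$ at distance $\ell$ from $y$, so $2\ell\le2c$, which is also false. Thus $\xi\mapsto\tau_\xi$ is an injection of $A$ into the set of maps from the vertices of $B_W(z,R)$ to those of $B_W(z,R+\ell)$.
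\end{proof}

\subsection{The total space}

Assume the hypotheses of Theorem~\ref{thm-B}. In case (2) there are vertex groups $G_v<G$. For each edge $e$ from $u$ to $v$ there are a subgroup $G_e<G_u$ and an element $t_e\in G$ with $t_e^{-1}G_et_e<G_v$, where $t_e=1$ on a maximal tree. In case (1) we use the same notation with a single vertex $v$ and $G_v=H$. We take finitely many elements $t_e\notin H$ that generate $G$ together with $H$, and put $G_e=H$.

Let $B$ have vertices $gG_v$ and edges $gG_e$, where $gG_e$ joins $gG_u$ to $gt_eG_v$. Over each such coset place a copy of the cusped graph of the subgroup, $G$-equivariantly. The maps of Section~\ref{sec-rh} make this a system, and it is admissible. In case (2), $B$ is the Bass--Serre tree. In case (1), the composition around a loop acts on shallow vertices as right multiplication by an element of $H$. It moves them a bounded distance, and they accumulate at every boundary point, so it induces the identity on the boundary.

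At each depth, the vertices of the vertex spaces and of the edge spaces form finitely many free $G$-orbits, and the maps $f_{e,b}$ preserve depth. So the total space $W$ is locally finite. Its shallow vertices are the pairs $(g,v)$, and they span a connected subgraph on which $G$ acts cocompactly. We identify $g\in G$ with $(g,v_0)$, where $G_{v_0}=H$, and we let $Y$ be the vertex space over the coset $H$.

\begin{lemma}\label{lem-morse}
For every $K$ there is $R$ with the following property. Let $x,y,z\in G$, and suppose that $z$ is within $d_\Sigma$-distance $2\nu$ of a vertex of a geodesic of $\hat\Gamma$ from $x$ to $y$. Then every $K$-quasigeodesic edge path $\sigma$ of $W$ from $x$ to $y$ has a vertex in $B_W(z,R)$.
\end{lemma}

\begin{proof}
Constants in this proof are independent of $x,y,z,\sigma$. We first convert $\sigma$ into a path of $\hat\Gamma$. For each peripheral subgroup $P$ of a vertex group, choose $c_P\in G$ and $Q_P\in\QQ$ with $P<c_PQ_Pc_P^{-1}$. Label the deep vertex $(g,P,n)$ by the coset $gc_PQ_P$. Distinct peripheral cosets have stabilizers with finite intersection, so this is the only peripheral coset stabilized by $gPg^{-1}$. The label is constant on each horoball. If deep vertices of two horoballs are adjacent, then the stabilizers of these horoballs share an infinite peripheral subgroup of an edge group, so the labels agree.

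Consequently, if $(g,v)$ and $(g',v')$ are successive shallow vertices of $\sigma$, then either $d_\Sigma(g,g')$ is bounded, or $g$ and $g'$ are both at bounded $d_\Sigma$-distance from one peripheral coset. In either case they are joined in $\hat\Gamma$ by a path of bounded length whose vertices are at bounded $d_\Sigma$-distance from $\{g,g'\}$. Concatenating gives a path $x=x_0,\dots,x_J=y$ in $\hat\Gamma$. A $K$-quasigeodesic has $O(r+1)$ vertices in any ball of radius $r$, and $d_W$ is bounded linearly in terms of $d_\Sigma$ on shallow vertices. So there is $C$ with
\begin{equation}\label{eq-linear}
\#\{j: d_\Sigma(z,x_j)\le r\}\le C(r+1)\qquad\text{for all }r\geq 0.
\end{equation}

Let $I(g,g')$ be the set of vertices on geodesics of $\hat\Gamma$ from $g$ to $g'$. Choose $\kappa>0$ with $e^{\kappa\nu}=\sqrt2$, and put $\varrho(g,g')=\exp(-\kappa\, d_\Sigma(z,I(g,g')))$. By (F1),
\[
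\varrho(g,g'')\le\sqrt2\,\max\{\varrho(g,g'),\varrho(g',g'')\}.
\]
This implies the usual chain inequality $\varrho(x_0,x_J)\le2\sum_j\varrho(x_{j-1},x_j)$. To see it, choose a step such that the steps before it and the steps after it each contribute at most half of the sum, use induction on these two parts, and apply the displayed inequality twice.

Now $I(x_{j-1},x_j)=\{x_{j-1},x_j\}$. With $r_0=\min_jd_\Sigma(z,x_j)$, the hypothesis and \eqref{eq-linear} give
\[
e^{-2\kappa\nu}\le\varrho(x,y)\le4\sum_je^{-\kappa d_\Sigma(z,x_j)}\le4C\sum_{r\ge r_0}(r+1)e^{-\kappa r}.
\]
So $r_0$ is bounded, and a shallow vertex of $\sigma$ lies at bounded distance from $z$.
\end{proof}

\subsection{Counting preimages}

\begin{proof}[Proof of Theorem~\ref{thm-B}]
Let $K,\ell,R$ be given by Lemmas~\ref{lem-ladder}, \ref{lem-count} and \ref{lem-morse}. Let $\beta$ be the number of vertices in $B_W(1,R+K+\ell)$. Let $\zeta$ be non-parabolic and let $A\subset\ct^{-1}(\zeta)$ be finite, with $|A|\ge2$. We show that $|A|\le\beta^\beta$.

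Parabolic points of $\pa(H,\PP)$ map to parabolic points, so no point of $A$ is parabolic. Therefore, for each pair $\alpha=(\xi,\xi')$ of distinct points of $A$, the geodesic $\lambda_{b_0}\subset Y$ of $\LL(\xi,\xi')$ contains a sequence $y^\alpha_0,y^\alpha_1,\dots$ of elements of $H$ converging to $\xi$. By (F2), all these sequences converge to the same point of $\pa\hat\Gamma$.

Fix one pair $\alpha$. Choose an integer $n$ exceeding $2\nu+d_{\hat\Gamma}(y_0^\alpha,y_0^{\alpha'})$ for all pairs $\alpha'$. Then choose $j$ so large that all geodesics $[y_j^\alpha,y_j^{\alpha'}]$ of $\hat\Gamma$ stay at distance more than $n+2\nu$ from $y_0^\alpha$. Let $z$ be the vertex at distance $n$ from $y_0^\alpha$ on a geodesic $[y_0^\alpha,y_j^\alpha]$. Apply (F1) twice to the quadrilateral with corners $y_0^\alpha,y_j^\alpha,y_j^{\alpha'},y_0^{\alpha'}$. By the choice of $n$ and $j$, the vertex $z$ is within $d_\Sigma$-distance $2\nu$ of a vertex of $[y_0^{\alpha'},y_j^{\alpha'}]$, for every $\alpha'$.

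By Lemmas~\ref{lem-ladder} and \ref{lem-morse}, every ladder $\LL(\xi,\xi')$ with $\xi,\xi'\in A$ has a vertex in $B_W(z,R+K)$. Since $G$ acts on $W$, Lemma~\ref{lem-count} gives $|A|\le\beta^\beta$.
\end{proof}

\begin{remark}\label{rmk-spaces}
Suppose instead that $W$ is the total space of any admissible system, that it is hyperbolic and of bounded valence, and that $Y\to W$ has a Cannon--Thurston map. The proof above applies with $W$ in place of $\hat\Gamma$, and with stability of quasigeodesics in place of Lemma~\ref{lem-morse}. This recovers \cite[Theorem A]{BHLM} for trees of spaces and metric graph bundles, without the description of identified points on which that paper relies.
\end{remark}

\section{Applications and generalizations}\label{sec-app}

\subsection{Real hyperbolic space}

We use the following case of a theorem of Desgroseilliers and Haglund.

\begin{theorem}[{\cite[Theorem 1.7]{DH}}]\label{thm-DH}
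Consider a finite connected polygonal complex whose faces are octagons and whose vertex links have girth at least $4$. Its fundamental group has a faithful convex cocompact representation in $\Isom(\HH^d)$ for some $d$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-A}(2)]
We subdivide the presentation complex of \eqref{eq-G} as in \cite{Ray}. In each $32$-gon, name the vertices of the base $b_0,\dots,b_{29}$. Let $c_0,c_1$ be the vertices of the top, adjacent to $b_0,b_{29}$ respectively. The diagonals $b_0b_7$, $c_0b_{12}$, $c_1b_{17}$, $b_{29}b_{22}$ cut the polygon into five octagons.

Before subdivision, the link of the unique vertex has two kinds of edges. The corners at $b_1,\dots,b_{28}$ join the terminal germ of a letter to the initial germ of a letter in the same alphabet. They form a bipartite graph, and it has no multiple edges because two-letter words do not repeat. The corners at $b_0,c_0,c_1,b_{29}$ join germs from two different alphabets among $a$, $s$, $\{t\}$. Thus there are no loops, a cycle of length two consists of edges of the second kind, and a cycle of length three contains such an edge.

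The diagonals alter the link only by subdividing edges, and they subdivide every edge of the second kind. So the new link has girth at least $4$, and Theorem~\ref{thm-DH} applies to $G$. An orbit map $G\to\HH^d$ then extends to an embedding $\pa G\to\pa\HH^d$, and we compose this with the map of Theorem~\ref{thm-A}(1). All nontrivial elements are loxodromic, since $G$ is torsion-free and convex cocompact.
\end{proof}

\subsection{Arbitrary hyperbolic groups}

\begin{proof}[Proof of Theorem~\ref{thm-A}(3)]
Let $H$ be non-elementary hyperbolic, with finite generating set $\Sigma$. By \cite[Theorem 6.14]{DGO} it has a hyperbolically embedded subgroup $K\cong F\times E$, with $E$ finite. This subgroup is almost malnormal \cite{DGO} and quasiconvex \cite{Sis16}, so $H$ is hyperbolic relative to $K$ \cite[Theorem 7.11]{Bow}. With $F<G$ as in Section~\ref{sec-example}, put
\[
G_1=G\times E,\qquad G'=H*_KG_1 .
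\]
The group $G'$ is hyperbolic relative to $G_1$ \cite[Theorem 0.1]{Dah}, and hence hyperbolic \cite[Corollary 2.41]{Osin}.

The Cayley graph of $(H,\Sigma\cup K)$ embeds isometrically in that of $(G',\Sigma\cup G_1)$, because there is a $1$-Lipschitz retraction. It sends $g\notin H$ to a chosen element of $hK$, where $hG_1$ is the first vertex after $H$ on the path from $H$ to $gH$ in the Bass--Serre tree.

We verify Lemma~\ref{lem-mitra}. Given an escaping sequence of geodesics of $H$, take geodesics $\gamma_n$ of $(H,\Sigma\cup K)$ with the same endpoints. Replace each $K$-edge of $\gamma_n$ by a geodesic of its $K$-coset to get a path $\gamma_n^H$. Replace it by a geodesic of its $G_1$-coset to get a path $\gamma_n'$. Such lifts of relative geodesics are uniform quasigeodesics \cite[Proposition 1.14]{Sis13}, in $H$ and $G'$ respectively. In particular $\gamma_n^H$ escapes.

For each fixed coset $hK$, the portions of $\gamma_n'$ that replace $K$-edges in $hK$ escape, by Proposition~\ref{prop-exists} and Lemma~\ref{lem-mitra}. A finite subset of $G'$ meets only finitely many cosets $hG_1$, and $hG_1\cap H=hK$. Hence $\gamma'_n$ escapes, and so do the geodesics of $G'$ with the same endpoints. Thus $\pa H\to\pa G'$ exists. Its restriction to $\pa K\subset\pa H$ factors through $\pa K\to\pa G_1$, so it collapses a Cantor set.
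\end{proof}

\subsection{The size of arbitrary fibers}

Assume the hypotheses of Theorem~\ref{thm-C}. Fix $o\in X$ and constants $C,\alpha$ with
\[
\#\{h\in H:d(o,ho)\le r\}\le Ce^{\alpha r}\qquad\text{for all }r\geq0 .
\]
A \emph{leaf} is a geodesic $\ell:\Z\to H$ whose two endpoints have the same image under $\ct$.

\begin{lemma}\label{lem-sublinear}
For every $\epsilon>0$ there is $C_\epsilon$ such that $d(\ell(0)o,\ell(n)o)\le\epsilon n+C_\epsilon$ for all leaves $\ell$ and all $n\ge0$.
\end{lemma}

\begin{proof}
We claim that for every $R$ there is $n_0$ with the following property: if $\ell$ is a leaf and $n_0\le j\le n-n_0$, then $\ell(j)o$ is at distance more than $R$ from any geodesic $\sigma=[\ell(0)o,\ell(n)o]$. Otherwise we translate and reparametrize to get leaves $\ell_i$ with $\ell_i(0)=1$, and integers $n_i,n_i'\to\infty$, such that $[\ell_i(-n_i)o,\ell_i(n_i')o]$ passes within $R$ of $o$. A subsequence of the $\ell_i$ converges to a geodesic, which is a leaf by continuity of $\ct$. Then $\ell_i(-n_i)o$ and $\ell_i(n_i')o$ converge to the same point of $\pa X$. So the geodesics joining them escape, a contradiction.

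Suppose that each generator of $H$ moves $o$ by at most $\lambda$. By hyperbolicity there is $c$, depending only on $X$, such that points $x,y$ with $d(x,y)\le d(x,\sigma)$ have nearest-point projections to $\sigma$ within $c$ of each other. Choose an integer $q>c/\epsilon$ and apply the claim with $R=\lambda q$. For $n\ge2n_0$, cut $[n_0,n-n_0]$ into at most $n/q+1$ intervals of length at most $q$, and project the corresponding orbit points to $\sigma$. The first and last projections are within $2\lambda n_0$ of the respective ends of $\sigma$. Hence $\sigma$ has length at most $4\lambda n_0+c(n/q+1)$. This bound is trivial for $n<2n_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-C}]
Let $\Lambda_0$ be the set of forward endpoints of leaves with $\ell(0)=1$. The union of the fibers with more than one point is $H\Lambda_0$. Fix a visual metric on $\pa H$, with parameter $\kappa$. By Lemma~\ref{lem-sublinear}, as $\ell$ ranges over these leaves, $\ell(n)$ takes at most $Ce^{\alpha(\epsilon n+C_\epsilon)}$ values. Two rays from $1$ that agree at time $n$ have endpoints at distance $O(e^{-\kappa n})$. So $\Lambda_0$ has upper box dimension at most $\alpha\epsilon/\kappa$, for every $\epsilon>0$.

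The countable group $H$ acts on $\pa H$ by bi-Lipschitz maps. Therefore $H\Lambda_0$ has Hausdorff dimension zero. A metric space of Hausdorff dimension less than one is totally disconnected, and the last assertion follows.
\end{proof}

We have not tried to optimize $N$ in Theorem~\ref{thm-B} or $d$ in Theorem~\ref{thm-A}. In dimension three, point preimages are described by ending laminations \cite{Mj}. This leaves the following.

\begin{question}
What is the least $d$ for which a discrete hyperbolic subgroup of $\Isom(\HH^d)$ without parabolics can have a Cannon--Thurston map with an infinite fiber?
\end{question}

\end{document}
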